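\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}

\title{One ring to bind them:\\ finite complete equational theories for quantum gate sets}
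\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete equational theories for discrete quantum gate sets have been found one gate set at a time, typically from a normal form tailored to a particular ring of matrix entries. Only a few universal gate sets have been treated.

We prove that every finite gate set that can implement the NOT, Toffoli and Hadamard gates has a finite complete equational theory for circuits with clean ancillas. The other gates are arbitrary, even transcendental, and the theory has no axiom schemas. The reason is a representation theorem: up to cancellation of summands, every rig groupoid that interprets the dyadic orthogonal matrices consists of matrices over a commutative ring. Completeness becomes injectivity of one ring homomorphism, and finiteness follows from Hilbert's basis theorem.

We also examine the role of ancillas. For gates with algebraic entries, the control equations and finitely many others are complete without ancillas in all sufficiently large widths. The equations needed can be unexpected: without ancillas, the three square-root axioms of free quantum computing are incomplete for Clifford+$\sqrt T$ and every finer precision, because of $5$-torsion in a cyclotomic class group.
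\end{abstract}

\section{Introduction}

Quantum circuits are optimised and verified by rewriting. A set of rewrite rules is \emph{complete} when it connects any two circuits with the same matrix. Heunen, Kaarsgaard and Lemonnier~\cite{hkl} showed that part of every such theory is structural: eight \emph{control equations} capture exactly the rig structure of circuits. The equations that depend on the gates must then come from a separate completeness theorem for each gate set. This article gives a general account of those remaining equations. There are three natural questions.
\begin{enumerate}[(i)]
\item When does a finite complete theory \emph{exist}? Circuits with arbitrary real angles have complete theories with continuous families of equations~\cite{chmpv,cdpv,cdp,dp}. For discrete universal gate sets, the literature offers presentations of the unitary groups over $\Z[\frac12]$, $\Z[\frac12,i]$ and $\Z[\frac1{\sqrt2}]$~\cite{lrs,bs-gauss,fhk}, results of fixed width such as two-qubit Clifford+$T$~\cite{bs-ct}, and Cl\'ement's ancilla-free theory of real Clifford+$CH$ circuits, which has one axiom schema~\cite{clement}.
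\item How can one \emph{recognise} that a proposed theory is complete? The known presentations rest on long case analyses of synthesis algorithms, which have to be redone for each ring.
\item Do \emph{ancillas} matter? The three square-root axioms of~\cite{sqrtpi,free} describe Clifford-cyclotomic circuits with phases of order $2^k$. They are complete for $k=2$, whereas the results of~\cite{free} for larger $k$ rely on auxiliary qubits.
\end{enumerate}

Our answers are as follows.
\begin{enumerate}[(i)]
\item \emph{Every} finite gate set that implements NOT, Toffoli and $H\otimes H$ has a finite complete equational theory for circuits with clean ancillas (Theorem~\ref{th:main}). The theory is a finite list of identities between ordinary circuits, without control constructors, schemas or parameters. This covers Toffoli+Hadamard, Clifford+$CS$ and Clifford+$T$, together with all their extensions by finitely many arbitrary gates.

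Graphical calculi such as ZX and ZH~\cite{jpv,zh} are also complete over various rings, but they use generators that are not circuits, such as the scalar $2$. Our derivations only ever pass through circuits whose ancillas are returned clean.

\item To a theory of controlled circuits we attach a commutative ring, by treating the entries of the gates as unknowns. Assume that the theory contains a fixed finite core, and allow the cancellation rule of~\cite{fhk}. Then it is complete if and only if this ring embeds in $\CC$ by evaluation (Theorem~\ref{th:criterion}). Each missing polynomial relation is repaired by one explicit circuit equation. The same method shows that controlled circuits with ancillas compute all unitaries over the ring generated by the entries of the gates and their inverses (Theorem~\ref{th:synthesis}). Such characterisations were known for particular number rings~\cite{gs,agr,cyclotomic,deaconu}.

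\item If the gates have algebraic entries, the control equations and finitely many others are complete in all large widths, with neither ancillas nor cancellation (Theorem~\ref{th:algebraic}). But ancillas do change which equations suffice. For every $k\ge4$, the square-root axioms are complete with cancellation and incomplete without it (Corollary~\ref{cor:phases} and Theorem~\ref{th:incomplete}).
\end{enumerate}

Behind these results is one fact (Theorem~\ref{th:linear}): once control and a little interference are available, every equational theory of circuits is linear algebra over some commutative ring. Its proof combines existing ideas. We hide summands as in~\cite{ahk}, and recover addition by inverting a scalar as in~\cite{hks}. We then run linear combinations of unitaries~\cite{cw} and oblivious amplitude amplification~\cite{bccks} \emph{inside the equational theory}, to show that inverting the scalar loses no information. We make no attempt to keep the resulting sets of equations small.

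Section~\ref{sec:background} recalls the results we build on. Section~\ref{sec:linear} proves the representation theorem, and Section~\ref{sec:complete} derives completeness from it. Section~\ref{sec:free} removes ancillas for algebraic gate sets. Section~\ref{sec:applications} treats phase gates and the square-root axioms, and Section~\ref{sec:conclusion} lists open questions.

\section{Background}\label{sec:background}

\subsection{Rig groupoids and control}

By a \emph{rig groupoid} $\cat C$ we mean a semisimple bipermutative category whose morphisms are invertible endomorphisms. Concretely, it is a sequence of groups $\cat C_n$, with $\cat C_0$ trivial, that form a prop under $\oplus$ and satisfy the \emph{interchange law}
\begin{equation}\label{eq:interchange}
(f\otimes 1_n)(1_m\otimes g)=(1_m\otimes g)(f\otimes 1_n)\qquad(f\in\cat C_m,\ g\in\cat C_n).
\end{equation}
Here $1_m\otimes g=g\oplus\dots\oplus g$, and $f\otimes1_n$ is the conjugate of $1_n\otimes f$ by the shuffle permutation. The common value is $f\otimes g$. We call $n$ the \emph{dimension} and its $n$ summands \emph{levels}. Passing from $f$ to $f\oplus1$ is \emph{padding}. We omit the dimensions of identities, and permutations that only reorder summands, when they are clear.

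A \emph{gate set} $G$ is a finite set of symbols $g$, each with a unitary matrix $\sem g$ on some number $k\ge0$ of qubits. Circuits may always use the formal inverses $g^{-1}$. \emph{Controlled circuits} are built from these gates, the NOT gate $X$ and swaps, by sequential and parallel composition and by negative and positive control $C^0,C^1$. They are taken modulo the prop axioms, the laws for inverses, $X^2=\id$, and the eight control equations of~\cite{hkl}.

Given a set $E$ of further equations between controlled circuits, let $\cat C(G,E)$ be the rig groupoid generated by $G$ subject to $E$. Here a $k$-qubit gate has dimension $2^k$, the gate $X$ is the transposition, parallel composition is $\otimes$, and $C^0(f)=f\oplus1$ and $C^1(f)=1\oplus f$. We often write equations as relators $r=1$.

\begin{theorem}[\cite{hkl}]\label{th:hkl}
Controlled circuits on $n$ wires modulo $E$ form the group $\cat C(G,E)_{2^n}$.
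\end{theorem}

The main theorem of~\cite{hkl} gives the case $E=\emptyset$. The general case follows because, on both sides, imposing $E$ means dividing by the normal closure of the padded relators $r\oplus1=C^0\cdots C^0(r)$.

\begin{lemma}\label{lem:presentation}
Let $E'$ consist of $E$ and the instances of~\eqref{eq:interchange} for pairs of gates. The group $\cat C(G,E)_N$ is obtained from the symmetric group $S_N$ by adjoining generators $g\oplus1$, for the gates of dimension at most $N$, subject to these relations:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $g\oplus1$ commutes with the permutations that fix each of the first $\dim g$ levels;
\item $g\oplus1$ commutes with the conjugate $1\oplus g'$ of $g'\oplus1$, if $\dim g+\dim g'\le N$;
\item $r\oplus1=1$ for each relator $r\in E'$ of dimension at most $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
These relations hold in $\cat C(G,E)$. Conversely, (P1) defines the action of a gate on any ordered tuple of levels, and (P2) makes gates on disjoint tuples commute. So the groups thus presented form a prop. The elements that satisfy~\eqref{eq:interchange} with a given element include the permutations, and are closed under products, inverses and sums. Hence this prop is a rig groupoid satisfying $E$.
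\end{proof}

\subsection{Dyadic matrices}

Write $\D=\Z[\frac12]$ and $K=H\otimes H$. Matrices over $\D$ are called \emph{dyadic}. The orthogonal groups $O_n(\D)$ form a rig groupoid $\cat O(\D)$.

\begin{theorem}[\cite{agr,lrs}]\label{th:dyadic}
\leavevmode
\begin{enumerate}[(a)]
\item As a prop, $\cat O(\D)$ is generated by $-1$ and $K$, subject to finitely many equations.
\item The group $O_n(\D)$ is transitive on the unit vectors of $\D^n$.
\item Each element of $O_{2^n}(\D)$ is computed by a circuit over $\{X,CX,CCX,K\}$ with a clean ancilla.
\end{enumerate}
\end{theorem}

\begin{definition}
A rig groupoid is \emph{dyadic} when it comes with a prop morphism from $\cat O(\D)$; we denote a dyadic orthogonal matrix and its image by the same symbol. A gate set is \emph{dyadic} when it comes with two controlled circuits whose matrices are $-1$ and $K$. A set of equations over it is \emph{dyadic} when it proves every true equation between controlled circuits built from those two.
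\end{definition}

For example, any gate set containing $H$ and the phase $-1$ is dyadic. Every dyadic gate set has a finite sound dyadic set of equations: pad each equation of Theorem~\ref{th:dyadic}(a) to the nearest power of two.

\subsection{Circuits with ancillas}

A \emph{plain circuit} over $G$ is a morphism of the prop freely generated by the gates, their inverses, a preparation $\ket0\colon0\to1$ and a release $\bra0\colon1\to0$. There are no control constructors. We write $\otimes$ for parallel composition, and $u^\dagger$ for the mirror image of $u$ with its gates inverted.

Following~\cite{cdpv}, we are interested in plain circuits whose matrix is an isometry, and call them \emph{clean}. Since all generators are contractions, this means that each released wire is in state $\ket0$ on every input. A set of sound equations between plain circuits is \emph{complete} if, together with the prop axioms, it equates any two clean circuits with the same matrix. Rewriting preserves matrices, so every circuit in such a derivation is clean.

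A plain circuit over $\{X,CX,CCX\}$ is called \emph{classical}. It denotes a partial injection on bit strings.

\begin{theorem}[\cite{tof}]\label{th:tof}
Every partial injection $\{0,1\}^m\rightharpoonup\{0,1\}^n$ is denoted by a classical circuit, and finitely many sound equations prove all true equations between classical circuits.
\end{theorem}

\section{Linearised rig groupoids}\label{sec:linear}

A rig groupoid has no addition of morphisms. In this section we show that a dyadic one nevertheless consists of matrices. Write $\GL(A)$ for the rig groupoid of invertible matrices over a commutative ring $A$.

\begin{theorem}\label{th:linear}
Let $\cat C$ be a dyadic rig groupoid. There are a commutative $\D$-algebra $A$ and a prop morphism $\Phi\colon\cat C\to\GL(A)$, sending each dyadic orthogonal matrix to itself, such that for all $f\in\cat C_n$,
\[
\Phi(f)=1\quad\Longleftrightarrow\quad f\oplus h=1\text{ for some }h.
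\]
In that case $f\oplus1_n\oplus1_r=1_n\oplus f\oplus1_r$ for all large $r$.
\end{theorem}

The proof has three steps. We form formal corners of morphisms, invert the corner that represents $\frac12$, and show that the second step is harmless.

\subsection{Blocks}

\begin{definition}
A \emph{block} $m\to n$ is represented by an element $u\in\cat C_N$ with $N\ge m,n$, regarded as a morphism $m\oplus e\to n\oplus e'$ with an auxiliary input $e$ and an auxiliary output $e'$. We identify
\begin{equation}\label{eq:block}
u\sim u\oplus1\qquad\text{and}\qquad u\sim(1_n\oplus a)\,u\,(1_m\oplus b)\quad(a\in\cat C_{e'},\ b\in\cat C_e).
\end{equation}
\end{definition}

Two representatives define the same block exactly when, after padding, they differ by a single move of the second kind. If $u$ is a matrix, both moves preserve its top left $n\times m$ submatrix, which we call its \emph{corner}.

To compose $u\colon m\oplus e\to n\oplus e'$ with $v\colon n\oplus d\to p\oplus d'$, start from $m\oplus e\oplus d$, apply $u$ to $m\oplus e$, and apply $v$ to $n\oplus d$. This respects~\eqref{eq:block}, since morphisms on $e'$ commute past $v$ and morphisms on $d$ commute past $u$. The sum of blocks is represented by the sum of representatives, and the \emph{dagger} by the inverse. The prop laws of $\cat C$ make blocks into a prop with a dagger, and each $f\in\cat C_n$ gives a block $n\to n$, functorially. For matrices, composites and sums of blocks induce products and direct sums of corners.

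\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}[(a)]
\item The object $0$ is initial and terminal.
\item Blocks $y\colon m\to n$ and $y'\colon m'\to n'$ satisfy $(y\otimes1_{n'})(1_m\otimes y')=(1_n\otimes y')(y\otimes1_{m'})$, where tensoring with an identity again means an iterated sum.
\item Each dyadic isometry $P$ determines a block, compatibly with composites and sums, and $P^\dagger P=1$.
\item An element $f\in\cat C_n$ is the identity block if and only if $f\oplus h=1$ for some $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a block $0\to n$ represented by $u$, take $b=u^{-1}$ in~\eqref{eq:block}. Terminality is dual.

(b) Let $u\colon m\oplus e\to n\oplus d$ and $u'\colon m'\oplus e'\to n'\oplus d'$ be representatives. Regard
\[
u\otimes u'=\bigl((u\otimes1_{n'})\oplus(u\otimes1_{d'})\bigr)\bigl((1_m\otimes u')\oplus(1_e\otimes u')\bigr)
\]
as a block $m\otimes m'\to n\otimes n'$. The factor $1_e\otimes u'$ acts within the auxiliary input, and $u\otimes1_{d'}$ acts within the auxiliary output. Deleting them leaves the left-hand side of (b). The other factorisation of $u\otimes u'$ in~\eqref{eq:interchange} gives the right-hand side.

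(c) By Theorem~\ref{th:dyadic}(b), an isometry $P\colon\D^m\to\D^n$ consists of the first $m$ columns of some $u\in O_n(\D)$. This $u$ is unique up to a right factor $1_m\oplus b$, so its block depends only on $P$. The same uniqueness gives compatibility with composites and sums. The block $P^\dagger P$ is represented by $u^{-1}u$.

(d) Both conditions say that $f\oplus1=1_n\oplus h^{-1}$ for some $h$.
\end{proof}

\subsection{Addition}

Let $w=\frac12(1,1,1,1)^{\mathsf T}$ be the first column of $K$, and let $s=e_1^\dagger w\colon1\to1$ be the block represented by $K$. Since $K^{-1}=K$, we have $s^\dagger=s$. Since permutations fix $w$, Lemma~\ref{lem:blocks}(c) gives $e_j^\dagger w=s$ for all $j$.

By Lemma~\ref{lem:blocks}(b), each block $y\colon m\to n$ satisfies $(s\otimes1_n)y=y(s\otimes1_m)$; call this $sy$. Let $\cat L$ be the category of fractions $s^{-k}y$, where $s^{-k}y=s^{-l}y'$ when $s^{j+l}y=s^{j+k}y'$ for some $j$. Sums extend to $\cat L$ through common denominators, the dagger extends, and $0$ remains a zero object.

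\begin{proposition}\label{prop:matrices}
The scalars $A=\cat L(1,1)$ form a commutative $\D$-algebra, and $\cat L$ is the prop of matrices over $A$. The resulting prop morphism $\Phi\colon\cat C\to\GL(A)$ sends dyadic orthogonal matrices to themselves.
\end{proposition}
\begin{proof}
Since $0$ is terminal, there are natural projections $\pi_1,\pi_2$ out of each sum. Let $\Delta\colon1\to2$ be $s^{-1}w$ followed by the projection onto the first two levels, so that $\pi_1\Delta=\pi_2\Delta=1$. Put $\Delta_n=\Delta\otimes1_n\colon n\to n\oplus n$. This family is natural by Lemma~\ref{lem:blocks}(b), and $\Delta_{m\oplus n}$ is $\Delta_m\oplus\Delta_n$ followed by the middle swap.

As in~\cite{fox}, it follows that $\oplus$ is a product. Indeed, $(y\oplus y')\Delta_p$ has components $y$ and $y'$, and any $z\colon p\to m\oplus n$ is determined by its components, because
\[
(\pi_1z\oplus\pi_2z)\Delta_p=(\pi_1\oplus\pi_2)\Delta_{m\oplus n}z=z.
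\]
By the dagger, $\oplus$ is also a coproduct. The composite $\pi_i\pi_j^\dagger$ is the identity for $i=j$ and zero otherwise, so $\oplus$ is a biproduct. Each object is a sum of copies of $1$. Hence $\cat L$ is the prop of matrices over the semiring $A$, which is commutative by Lemma~\ref{lem:blocks}(b).

Let $\varepsilon=\Phi(-1)$, so $\varepsilon^2=1$. Each column of $K$, and each column of the reflection $\rho=1-2ww^{\mathsf T}$, is obtained from $w$ by changing signs. By Lemma~\ref{lem:blocks}(c), $\Phi$ therefore acts on these two matrices by replacing $\frac12$ with $s$ and $-\frac12$ with $\varepsilon s$. From $K^2=1$ we get
\[
4s^2=1\qquad\text{and}\qquad s^2(2+2\varepsilon)=0.
\]
So $1$ has the additive inverse $1+2\varepsilon$, the element $2$ is invertible, and $\varepsilon=-1$. Thus $A$ is a $\D$-algebra, $\Phi(K)=2s\,K$, and $\Phi(\rho)=2s\,\rho$. The vectors $w$ and $e_1$ meet at an angle $\pi/3$, so $(\rho\,\diag(-1,1,1,1))^3=1$. This gives $(2s)^3=1$, whence $2s=1$. So $\Phi$ fixes $-1$ and $K$, and Theorem~\ref{th:dyadic}(a) finishes the proof.
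\end{proof}

\subsection{Amplification}

It remains to cancel powers of $s$. We do so by amplifying an overlap of $2^{-k}$ to exactly $1$.

\begin{lemma}\label{lem:amplify}
Let $\Omega\subseteq\D$ contain $2^{-k}$ for some $k\ge0$. If $\Omega$ is closed under negation, midpoints, and $a\mapsto3a-4a^3$, then $1\in\Omega$.
\end{lemma}
\begin{proof}
By the first two closure properties, $ta+t'a'\in\Omega$ whenever $a,a'\in\Omega$ and $t,t'\in\D$ with $|t|+|t'|\le1$. For $0<a\le\frac12$ we have $3a-4a^3\ge2a$, so $\Omega$ contains some $b>\frac12$. Choose $t\in\D$ close to $1/(2b)<1$, and put $t'=2^k(\frac12-tb)$. If $t$ is close enough, then $|t|+|t'|\le1$, and so $\frac12=tb+t'2^{-k}\in\Omega$. The cubic map sends $\frac12$ to $1$.
\end{proof}

For a dyadic isometry $P\colon n\to N$, write $\rho_P=1-2PP^{\mathsf T}\in O_N(\D)$.

\begin{lemma}\label{lem:reflect}
Let $h\in\cat C_N$ and $f\in\cat C_n$. If $hP=Pf$ as blocks, then $h\rho_P=\rho_Ph$ as blocks.
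\end{lemma}
\begin{proof}
After conjugating by a dyadic orthogonal matrix, $P$ is the inclusion of the first $n$ levels. The hypothesis says $h\oplus1=(1_N\oplus a)(f\oplus1)(1_n\oplus b)$ for some $a,b$, that is, $h\oplus a^{-1}=f\oplus b$. By~\eqref{eq:interchange}, the right-hand side commutes with $(-1_n)\oplus1=\rho_P\oplus1$. Hence $h\rho_P\oplus a^{-1}=\rho_Ph\oplus a^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
Take $\Phi$ from Proposition~\ref{prop:matrices}. If $f\oplus h=1$, then clearly $\Phi(f)=1$. Conversely, suppose $\Phi(f)=1$. Let $\Omega$ be the set of $a\in\D$ for which there are $h\in\cat C_N$ and dyadic isometries $P,Q\colon n\to N$ with
\[
P^{\mathsf T}Q=a1_n\text{ as matrices},\qquad hP=Pf\ \text{ and }\ hQ=Q\text{ as blocks}.
\]
We check the hypotheses of Lemma~\ref{lem:amplify}.

For some $k$ we have $s^kf=s^k1_n$ as blocks. The block $s^k1_n$ is represented by a dyadic orthogonal matrix $W$ with corner $2^{-k}1_n$, and then $s^kf$ is represented by $W(f\oplus1)$. After padding $W$, there are $c,d$ with $W(f\oplus1)=(1_n\oplus c)W(1_n\oplus d)$. Put
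\[
h=f\oplus d^{-1}=W^{-1}(1_n\oplus c)W.
\]
Let $P$ include the first $n$ levels, and let $Q=W^{-1}P$. The two expressions for $h$ give $hP=Pf$ and $hQ=Q$. So $2^{-k}\in\Omega$.

Replacing $P$ with $-P$ shows closure under negation. For midpoints, given witnesses $(h,P,Q)$ and $(h',P',Q')$, take
\[
h\oplus h\oplus h'\oplus h',\qquad(P\oplus P\oplus P'\oplus P')(w\otimes1_n),\qquad(Q\oplus Q\oplus Q'\oplus Q')(w\otimes1_n),
\]
and use $(1_4\otimes f)(w\otimes1_n)=(w\otimes1_n)f$ from Lemma~\ref{lem:blocks}(b). Finally, $h$ commutes with $\rho_P$ and $\rho_Q$ as blocks by Lemma~\ref{lem:reflect}. So we may replace $P$ with the isometry
\[
-\rho_P\rho_QP=(1-4a^2)P+2aQ,
\]
which replaces $a$ with $3a-4a^3$.

Hence $1\in\Omega$. Isometries with $P^{\mathsf T}Q=1_n$ are equal, so $Pf=hP=P$, and $f=P^\dagger Pf=1$ as blocks. By Lemma~\ref{lem:blocks}(d), $f\oplus h_0=1$ for some $h_0$. Both $f\oplus1_n\oplus1$ and $1_n\oplus f\oplus1$ then equal $1_{2n}\oplus h_0^{-1}$, which proves the last claim.
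\end{proof}

\section{Completeness thanks to Hilbert}\label{sec:complete}

We first treat controlled circuits, with the \emph{cancellation rule} of~\cite{fhk}:
\[
\text{from}\quad C^0(f)\circ C^1(h)=\id\quad\text{infer}\quad f=\id.
\]
This amounts to feeding an ancilla $\ket0$ into the control wire. Afterwards we replace this rule and the control equations by finitely many plain identities.

\subsection{The coordinate ring}

Fix a dyadic gate set $G$. Let $R(G)\subseteq\CC$ be the ring generated by the entries of its gates and their inverses. It contains $\frac12$, which is an entry of $K$.

\begin{definition}
The \emph{coordinate ring} $A(G,E)$ is the commutative $\D$-algebra generated by the entries of two matrices of unknowns for each gate $g$, standing for $g$ and $g^{-1}$. The relations say that these matrices are mutually inverse, that the equations $E$ hold, and that the two chosen circuits evaluate to $-1$ and $K$.
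\end{definition}

Every element of $\cat C(G,E)$ has a matrix over $A(G,E)$. If $E$ is sound, there is an evaluation homomorphism $\ev\colon A(G,E)\to\CC$ with image $R(G)$.

\begin{lemma}\label{lem:corner}
For each matrix $M$ over $A(G,E)$ there is $k$ such that $2^{-k}M$ is a corner of the matrix of some element of $\cat C(G,E)$.
\end{lemma}
\begin{proof}
Corners are closed under products and direct sums, and include the corners of dyadic orthogonal matrices. In particular they are closed under multiplication by $\pm\frac12$, so $k$ may always be increased. They are closed under midpoints, as
\begin{equation}\label{eq:midpoint}
\tfrac12(y+y')=(w^{\mathsf T}\otimes1)(y\oplus y\oplus y'\oplus y')(w\otimes1).
\end{equation}
So the matrices with the stated property are closed under products and $\D$-linear combinations. They include the gates, their inverses, and the basis rows and columns. These generate all matrices over $A(G,E)$.
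\end{proof}

This turns polynomial relations into circuit equations. For $a\in A(G,E)$, choose $u$ of some dimension $N$ whose top left entry is $2^{-k}a$. Pad $u$ to a power of two that is at least $N+2$. With the transpositions $\tau=(1\ \,N{+}1)$ and $\tau'=(1\ \,N{+}2)$, consider the equation
\begin{equation}\tag{$Z_a$}
(u\tau u^{-1})\,\tau'=\tau'\,(u\tau u^{-1}).
\end{equation}

\begin{lemma}\label{lem:za}
If $Z_a$ holds for the matrices over a quotient of $A(G,E)$, then $a$ vanishes in that quotient. If $E$ is sound and $\ev(a)=0$, then $Z_a$ is sound.
\end{lemma}
\begin{proof}
Let $v=ue_1$. Applying both sides to $e_{N+1}$ gives $v=\tau'v$, so $2^{-k}a=v_1=v_{N+2}=0$. Over $\CC$, the matrices $u\tau u^{-1}$ and $\tau'$ are the reflections in $v-e_{N+1}$ and $e_1-e_{N+2}$. These vectors are orthogonal when $v_1=0$.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $E$ be a dyadic set of equations over a dyadic gate set $G$.
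\begin{enumerate}[(a)]
\item Two controlled circuits are provably equal from $E$ with cancellation if and only if they have the same matrix over $A(G,E)$.
\item If $E$ is sound, then it is complete with cancellation if and only if $\ev$ is injective.
\item If $E$ is sound, then $\ker\ev$ has finitely many generators $a_1,\dots,a_r$, and $E\cup\{Z_{a_1},\dots,Z_{a_r}\}$ is sound and complete with cancellation.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) All the rules are valid for matrices over $A(G,E)$. For the converse, let $\cat C$ be the quotient of $\cat C(G,E)$ that identifies elements when they agree after padding. It is a dyadic rig groupoid, by Theorem~\ref{th:dyadic}(a) and because $E$ is dyadic. Take $\Phi\colon\cat C\to\GL(A)$ from Theorem~\ref{th:linear}. The matrices $\Phi(g)$ satisfy the defining relations of the coordinate ring, so $\Phi$ is induced by a homomorphism $A(G,E)\to A$.

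Suppose $f$ has the identity matrix over $A(G,E)$. Then $\Phi(f)=1$, so $f\oplus h=1$ in $\cat C(G,E)$ for some $h$. After padding and permuting levels, this reads $C^0(C^0\cdots C^0(f))\circ C^1(h')=\id$. By Theorem~\ref{th:hkl} this equation is derivable, and repeated cancellation gives $f=\id$.

(b) If $\ev$ is injective, completeness follows from (a). Conversely, let $E$ be complete and $\ev(a)=0$. Then $Z_a$ is sound, hence derivable, hence true over $A(G,E)$. So $a=0$ by Lemma~\ref{lem:za}.

(c) The ring $A(G,E)$ is finitely generated, so it is Noetherian by Hilbert's basis theorem. By Lemma~\ref{lem:za}, the enlarged theory is sound, and its coordinate ring is a quotient of $A(G,E)/\ker\ev$. Its evaluation map is therefore injective, and (b) applies.
\end{proof}

We record a consequence of this proof and the last claim of Theorem~\ref{th:linear}. If $E$ is sound, dyadic and complete with cancellation, then for $f\in\cat C(G,E)_N$ and all large $r$,
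\begin{equation}\label{eq:central}
\sem f=1\quad\Longrightarrow\quad f\oplus1_N\oplus1_r=1_N\oplus f\oplus1_r\ \text{ in }\cat C(G,E).
\end{equation}

The same two lemmas determine which matrices are expressible.

\begin{theorem}\label{th:synthesis}
Let $G$ be dyadic. For each unitary $U$ over $R(G)$, some controlled circuit has a matrix of the form $U\oplus U'$. Thus controlled circuits with clean ancillas compute exactly the qubit unitaries over $R(G)$.
\end{theorem}
\begin{proof}
Let $U$ have dimension $n$, and let $\Omega$ be the set of $a\in\D$ such that $aU$ is a corner of the complex matrix of a controlled circuit. By Lemma~\ref{lem:corner} and its proof, $\Omega$ contains some $2^{-k}$ and is closed under negation and midpoints. If $u$ has corner $y$ and $\rho=(-1_n)\oplus1$, then $-u\rho u^{-1}\rho u$ has corner $3y-4yy^\dagger y$. For $y=aU$ this is $(3a-4a^3)U$. So $1\in\Omega$ by Lemma~\ref{lem:amplify}. A unitary with a unitary corner is block diagonal.
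\end{proof}

\subsection{Finitely many identities}

We can now state our main result.

\begin{theorem}\label{th:main}
Let $G$ be any finite gate set such that $X$, $CCX$ and $H\otimes H$ are matrices of clean circuits over $G$. Then some finite set of equations between plain circuits over $G$ is sound and complete.
\end{theorem}

To prove this, we may add finitely many new gates whose matrices are those of clean circuits: substituting these circuits back turns a complete theory for the larger gate set into one for $G$. We add $X$, $CX$ and $CCX$ as new gates.

Let $G=\{g_1,\dots,g_r\}$. A controlled $g_j$ need not be implementable, but a controlled $h_j=g_j\otimes g_j^{-1}$ is. Indeed, if $F$ is the controlled swap of two registers, and $g_j$ acts on the first of them, then $g_jFg_j^{-1}F$ has matrix $1\oplus\sem{h_j}$. Consider the dyadic gate set
\[
G_0=\{-1,K,h_1,\dots,h_r\}.
\]
For each $h\in G_0\cup G_0^{-1}$ we add a new gate $\hat h$ with matrix $1\oplus\sem h$, using Theorem~\ref{th:dyadic}(c) for $-1$ and $K$. Put $\hat X=CX$. From now on $h$ ranges over $G_0\cup G_0^{-1}\cup\{X\}$, and $\hat h_c$ is the gate $\hat h$ with control wire $c$ on some given targets. Our first axioms are the following.
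\begin{enumerate}[label=(F\arabic*)]
\item The equations of Theorem~\ref{th:tof}.
\item $\delta\,\hat h_c=\hat h_a\,\delta$ and $\hat h_c\,\delta^\dagger=\delta^\dagger\,\hat h_a$, where the classical circuit $\delta$ copies wire $c$ to a new wire $a$.
\end{enumerate}
By (F1) we may identify classical circuits with partial injections. For a Boolean function $\varphi$ of the wires other than the targets, let $J_\varphi$ append a wire $a$ that holds the value of $\varphi$. Define the \emph{conditional gate}
\[
h[\varphi]=J_\varphi^\dagger\,\hat h_a\,J_\varphi.
\]
A \emph{word} is a composite of conditional gates, with any targets. By (F2), $\hat h_c=h[c]$. By (F1), every permutation of bit strings is a word in gates $X[\varphi]$.

\begin{lemma}\label{lem:transport}
Let $M$ be a classical circuit on the wires other than the targets. If $\psi(M(z))=\varphi(z)$ whenever $M(z)$ is defined, then \textup{(F1)} and \textup{(F2)} prove $M\,h[\varphi]=h[\psi]\,M$.
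\end{lemma}
\begin{proof}
First suppose that an output wire $c'$ of $M$ always equals an input wire $c$. Then $M=\delta_{c'}^\dagger(M\otimes\id_a)\delta_c$. Since $\hat h_a$ and $M$ act on disjoint wires, (F2) gives $M\hat h_c=\hat h_{c'}M$.

In general, $M'=J_\psi MJ_\varphi^\dagger$ preserves the appended wire, so it commutes with $\hat h_a$ by the first case. Therefore
\[
M\,h[\varphi]=J_\psi^\dagger M'\hat h_aJ_\varphi=J_\psi^\dagger\hat h_aM'J_\varphi=h[\psi]\,M.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:short}
For each $\ell$, finitely many sound equations prove all true equations between words of total length at most $\ell$, on any number of wires.
\end{lemma}
\begin{proof}
Let $u=v$ be such an equation. Let $z$ be the wires that are targets of its gates, let $q$ be the other wires, and let $\varphi_i(z,q)$ be its conditions. Let $\chi(q)$ list the truth tables of the functions $\varphi_i(-,q)$. The lengths of $z$ and $\chi(q)$ are bounded in terms of $\ell$ and $G$.

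Define $\varphi_i'(z,y)=\varphi_i(z,q)$ if $y=\chi(q)$, and $\varphi_i'(z,y)=0$ if $y$ is not a value of $\chi$. Replacing each $\varphi_i$ with $\varphi_i'$ gives an equation $u'=v'$ on the wires $z,y$. It is true, as it can be checked for each value of $y$ separately. Only finitely many equations arise in this way, and we adopt them all, along with (F1) and (F2).

Let $J$ send $(z,q)$ to $(z,\chi(q),q)$. Lemma~\ref{lem:transport} gives $Ju=(u'\otimes\id)J=(v'\otimes\id)J=Jv$. Composing with $J^\dagger$ gives $u=v$.
\end{proof}

By Theorem~\ref{th:criterion}(c), fix a finite sound dyadic set $E$ of equations over $G_0$ that is complete with cancellation. Write each relator of the finite set $E'$ from Lemma~\ref{lem:presentation} as a product of permutations and padded gates, and write each of these permutations as a word. Let $\ell\ge4$ bound the resulting lengths.
\begin{enumerate}[label=(F\arabic*),start=3]
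\item The equations of Lemma~\ref{lem:short} for this $\ell$.
\end{enumerate}
In particular we can prove $h[0]=\id$, $h[\varphi]h^{-1}[\varphi]=\id$, and $h[\varphi\vee\psi]=h[\varphi]h[\psi]$ for disjoint conditions.

\begin{proposition}\label{prop:words}
Equations \textup{(F1)--(F3)} prove every true equation between words.
\end{proposition}
\begin{proof}
We define a homomorphism $\theta_n$ from $\cat C(G_0,E)_{2^n}$ to the group of words on $n$ wires modulo provable equality. It sends permutations to classical circuits. It sends $h\oplus1$ to $h[\chi]$, where the targets are the last wires and $\chi$ says that all other wires are $0$.

We check the relations of Lemma~\ref{lem:presentation}. The strings on which $\chi$ fails form a connected (or empty) subgraph of the hypercube. So the permutations in (P1) are generated by transpositions along its edges, each of which is a single gate $X[\psi]$. Thus (P1) reduces to true equations of length $4$. The element $1\oplus h'$ is the conjugate of $h'\oplus1$ by NOT gates on all wires other than the targets. By Lemma~\ref{lem:transport} it is sent to a single conditional gate, so (P2) also has length $4$. In (P3), padding a relator only conjoins a further test to each condition, so the length is at most $\ell$. Hence $\theta_n$ is well defined, and it preserves matrices.

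It is also surjective. Indeed, $h[\varphi]$ is a product of gates $h[\mu]$ where $\mu$ holds for just one assignment. By Lemma~\ref{lem:transport}, each of these is conjugate to $h[\chi]$ by NOT gates and a permutation of the wires.

It remains to prove $\theta_n(f)=\id$ when $\sem f=1$. Add $m$ wires on top, put $t=\theta_{m+n}(f\oplus1)$, and let $X_m$ negate the last new wire. For large $m$, \eqref{eq:central} shows that $t$ commutes with $X_m$. Let $\iota=\ket{0\cdots0}\otimes\id$. Lemma~\ref{lem:transport} gives $t\iota=\iota\,\theta_n(f)$ and $tX_m\iota=X_m\iota$. Hence $\iota\,\theta_n(f)=X_mtX_m\iota=\iota$, and we compose with $\iota^\dagger$.
\end{proof}

We still have to deal with the original, uncontrolled gates. The \emph{degree} of a plain circuit is the vector in $\Z^r$ whose $j$th entry is the number of occurrences of $g_j$ minus that of $g_j^{-1}$. The added gates have degree zero. The degrees of circuits $0\to0$ with value $1$ are closed under sums and negation, so they form a subgroup of $\Z^r$. Choose finitely many such circuits $z$ whose degrees generate this subgroup as a monoid. The last axioms are:
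\begin{enumerate}[label=(F\arabic*),start=4]
\item $z=\id_0$ for each chosen circuit $z$;
\item $g_j^{\pm1}g_j^{\mp1}=\id$ and $g_j^{\pm1}\otimes g_j^{\mp1}=h_j^{\pm1}[1]$ for each $j$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The list (F1)--(F5) is finite and sound. Let $u,v\colon m\to n$ be clean circuits with the same matrix. The circuit $\bra{0\cdots0}v^\dagger u\ket{0\cdots0}$ has value $1$ and degree $\deg u-\deg v$. So by (F4) we may assume that $\deg u=\deg v$.

Move all preparations to the start and all releases to the end, and add idle ancillas using $\bra0\circ\ket0=\id_0$. This gives
\[
u=\kappa^\dagger u'\iota\qquad\text{and}\qquad v=\kappa^\dagger v'\iota,
\]
where $\iota$ and $\kappa$ prepare ancillas in state $\ket0$, and $u',v'$ contain only gates. We arrange that for each $j$ there is a spare register of ancillas, of the size of $g_j$, on which neither circuit acts. Cleanness gives $\sem{u'\iota}=\sem{\kappa u}=\sem{\kappa v}=\sem{v'\iota}$. So $t=v'^\dagger u'$ has degree zero and $\sem{t\iota}=\sem\iota$. As $v'v'^\dagger=\id$ is provable, it suffices to prove $t\iota=\iota$.

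Next to each occurrence of $g_j^{\pm1}$ in $t$, insert $g_j^{\mp1}$ on the $j$th spare register. The inserted gates cancel because $t$ has degree zero. By (F5), $t$ is therefore provably equal to a word.

Add a new wire $y$, and let $t'$ be this word with every condition conjoined with $y$. Lemma~\ref{lem:transport} gives $t'(\ket1\otimes\id)=\ket1\otimes t$ and $t'(\ket0\otimes\id)=\ket0\otimes\id$. Let $\pi$ negate $y$ when all ancilla wires of $\iota$ are $0$. The unitary $\sem{t'}$ is the identity on the subspace where these wires are $0$, and $\sem\pi$ is the identity on its orthogonal complement. So $t'$ and $\pi$ commute, and provably so by Proposition~\ref{prop:words}. Hence
\[
\ket1\otimes t\iota=t'\pi(\ket0\otimes\iota)=\pi t'(\ket0\otimes\iota)=\pi(\ket0\otimes\iota)=\ket1\otimes\iota.
\]
Composing with $\bra1\otimes\id$ gives $t\iota=\iota$.
\end{proof}

\section{Algebraic gate sets without ancillas}\label{sec:free}

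We return to the exact setting of~\cite{hkl}, which has neither ancillas nor cancellation.

\begin{theorem}\label{th:algebraic}
Let $G$ be a dyadic gate set whose gates have algebraic entries. There are $n_0$ and a finite sound set $E$ of equations that, together with the control equations, proves every true equation between controlled circuits on at least $n_0$ wires. After adding to $G$ finitely many gates with entries in $R(G)$, one can take $n_0=0$.
\end{theorem}

The proof uses the graph of orthonormal vectors, whose connectivity also underlies Collinet's stability theorem~\cite{collinet}. The support reduction and commutator steps are close to those used by Deaconu~\cite{deaconu} for cyclotomic gates.

Write $R=R(G)$ and $F$ for its field of fractions. Let $U_N$ be the unitary group of dimension $N$ over $R$, and let $\Gamma_N\subseteq U_N$ be the image of $\cat C(G,\emptyset)_N$.

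The integral closure of $R$ in $F$ is a ring $\OO_S$ of $S$-integers that is stable under conjugation, and $c\,\OO_S\subseteq R$ for some integer $c>0$. So $U_N$ is an $S$-arithmetic subgroup of a reductive group over $F\cap\mathbb R$, as is its subgroup $SU_N$ of determinant one. Such groups are finitely presented~\cite{borelserre}. For $N\ge8$, the group $SU_N$ is a lattice in a product of almost simple groups over local fields, each compact or of rank at least two. It therefore has property~(T), and hence finite abelianisation~\cite{bhv}.

\subsection{Stability}

\begin{lemma}\label{lem:neighbour}
There is $M$ such that, for $N\ge M$, any four vectors of $R^N$ are orthogonal to a common dyadic unit vector. For such $N$, the group $U_N$ is transitive on unit vectors, and is generated by $O_N(\D)$ and $U_M\oplus1$.
\end{lemma}
\begin{proof}
Put $c=4[F:\Q]$ and $M=2c+5$. The integer vectors orthogonal to the four given ones form a primitive sublattice $\Lambda\subseteq\Z^N$ of corank at most $c$. For odd $p$, the form on $\Lambda/p\Lambda$ has rank at least $N-2c\ge2$, so $\Lambda$ represents every unit of $\Z_p$. Since $\Lambda$ has rank at least five, it represents $1$ over $\Q_2$, and so represents $4^k$ over $\Z_2$ for all large $k$. By Tartakowsky's theorem~\cite[Chapter~11]{cassels}, a positive definite integral form of rank at least five represents every large integer that it represents over every $\Z_p$. So $\Lambda$ has a vector of length $2^k$, which we normalise.

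Now let $v$ be a unit vector supported on the first $j\ge M$ levels. Choose a dyadic unit vector in $R^j$ orthogonal to $v$, and move it to $e_j$ by Theorem~\ref{th:dyadic}(b). This moves $v$ into the first $j-1$ levels. Eventually $v$ lies in the first $M-1$ levels, and then $1-(v-e_M)(v-e_M)^\dagger\in U_M$ sends it to $e_M$. So the subgroup generated by $O_N(\D)$ and $U_M\oplus1$ is transitive on unit vectors. By induction on $N$, it is all of $U_N$.
\end{proof}

\begin{lemma}\label{lem:stable}
For all large $N$, the group $\Gamma_N$ is transitive on the unit vectors of $R^N$, its stabiliser of $e_1$ is $1\oplus\Gamma_{N-1}$, and it is finitely presented.
\end{lemma}
\begin{proof}
Let $u$ range over a finite generating set of $U_M$ closed under inverses, and write $u_I$ for $u$ acting on an ordered tuple $I$ of levels. By Theorem~\ref{th:synthesis}, some $u\oplus u'$ is the matrix of a circuit. Take its commutator with the swap of the first $M$ levels and $M$ fresh ones. This shows that $u_Iu_J^{-1}\in\Gamma_N$ for all disjoint $I,J$, once $N$ is large.

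The group $\Gamma_N$ is generated by elements $\gamma$ that act on boundedly many levels. Choose $J$ disjoint from these levels and from $I$. Then $u_I\gamma u_I^{-1}$ is the conjugate of $\gamma$ by $u_Iu_J^{-1}$, so it lies in $\Gamma_N$. By Lemma~\ref{lem:neighbour}, $\Gamma_N$ is thus normal in $U_N$.

The quotient $Q_N=U_N/\Gamma_N$ is generated by the classes of the $u_I$. These do not depend on $I$, so they commute. The maps $Q_{N-1}\to Q_N$ are surjections of finitely generated abelian groups, so they are bijective for large $N$. Surjectivity gives $U_N=\Gamma_N(1\oplus U_{N-1})$, hence transitivity. Injectivity gives the stabiliser.

Finally, $\Gamma_N\cap SU_N$ contains the commutator subgroup of $SU_N$. So it has finite index in $SU_N$, and is finitely presented. The quotient of $\Gamma_N$ by it is finitely generated abelian, so $\Gamma_N$ is finitely presented too.
\end{proof}

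\subsection{From one width to all larger widths}

\begin{proof}[Proof of Theorem~\ref{th:algebraic}]
Choose $N_0=2^{n_0}\ge2M$ at least the dimension of every gate, such that Lemma~\ref{lem:stable} holds from $N_0-1$ onwards. As $\Gamma_{N_0}$ is finitely presented, there is a finite sound $E$ such that $\cat C=\cat C(G,E)$ satisfies $\cat C_{N_0}\cong\Gamma_{N_0}$. We show by induction that $\cat C_N\to\Gamma_N$ is injective for all $N>N_0$.

Let $B=1\oplus\cat C_{N-1}\subseteq\cat C_N$, on which $\sem-$ is injective by induction, and let $\tau=(1\ 2)$. Let $\widetilde Y$ be the graph with vertices $cB$ and edges $\{cB,c\tau B\}$ for $c\in\cat C_N$. It is connected, because $B$ and $\tau$ generate $\cat C_N$. Let $Y$ be the graph of unit vectors of $R^N$, with orthogonal pairs as edges. There is an equivariant graph morphism $p\colon\widetilde Y\to Y$ given by $p(cB)=\sem ce_1$.

\emph{The map $p$ is a covering.} It suffices to check this at the vertex $B$. Its neighbours are $b\tau B$ for $b\in B$, with images $\sem be_2$. By Lemma~\ref{lem:stable} these are all the neighbours of $e_1$. If $\sem be_2=e_2$, then the same lemma and injectivity on $B$ give $b\in1_2\oplus\cat C_{N-2}$. So $b$ commutes with $\tau$, and $b\tau B=\tau B$. Thus $p$ is bijective on neighbours.

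\emph{Triangles lift.} The triangle $e_1,e_2,e_3$ lifts to $B,\tau B,(1\ 3)B$. By Lemma~\ref{lem:stable}, $B$ is transitive on ordered triangles that start at $e_1$. So every lift of a triangle is closed.

\emph{All closed walks lift.} By Lemma~\ref{lem:neighbour}, four consecutive vertices $v_0,v_1,v_2,v_3$ of a walk have a common neighbour $y$. Since triangles lift, replacing them with $v_0,y,v_3$ does not change the endpoint of a lift. Repeating this reduces any closed walk to length at most two.

As $\widetilde Y$ is connected, $p$ is injective. So $\sem c=1$ implies $c\in B$, and hence $c=1$. Theorem~\ref{th:hkl} now gives the first claim.

For the second, add as gates finitely many generators of $U_{2^n}$ for each $n\le n_0$, and impose finite presentations of these groups. By Lemma~\ref{lem:neighbour}, now $\Gamma_N=U_N$ for all $N\ge N_0/2$. So the same induction applies.
\end{proof}

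\section{Applications}\label{sec:applications}

Theorem~\ref{th:criterion} reduces completeness proofs to short calculations with small matrices. We illustrate this on the square-root axioms of~\cite{sqrtpi,free}. For $k\ge2$, let $\Pi_k$ be the rig groupoid generated by a phase $\zeta$ and a one-qubit gate $V$, subject to
\begin{equation}\label{eq:sqrt}
\zeta^{2^k}=1,\qquad V^2=X,\qquad VSV=SVS,\qquad\text{where }S=1\oplus\zeta^{2^{k-2}}.
\end{equation}
The intended matrices are $e^{2\pi i/2^k}$ and $\frac12\left(\begin{smallmatrix}1+i&1-i\\1-i&1+i\end{smallmatrix}\right)$. Since $\Pi_2$ is isomorphic to the groupoid of unitaries over $\D[i]$~\cite[Theorem~2]{free}, these equations are dyadic for every $k$. The circuit chosen for $-1$ is $\zeta^{2^{k-1}}$.

\subsection{Arbitrary phases}

\begin{corollary}\label{cor:phases}
Add phases $z_1,\dots,z_r$, with $r\ge0$, to the gate set $\{\zeta,V\}$, and allow the control equations and cancellation.
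\begin{enumerate}[(a)]
\item If the phases are algebraically independent, then~\eqref{eq:sqrt} is complete. In particular it is complete for $r=0$, and it proves every identity that holds for all values of symbolic phases.
\item If $r=1$ and the phase is arbitrary, then~\eqref{eq:sqrt} and at most one further equation are complete.
\end{enumerate}
\end{corollary}
\begin{proof}
In the coordinate ring $\zeta^{2^{k-1}}=-1$; put $i=\zeta^{2^{k-2}}$. The matrix $V$ commutes with $V^2=X$, so $V=\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$. Put $\alpha=a+b$ and $\beta=a-b$. From $V^2=X$ we get $\alpha^2=1$. The third axiom makes $V$ conjugate to $S$, so $\alpha\beta=i$ and $\alpha+\beta=1+i$. Hence $\beta=\alpha i$ and $\alpha(1+i)=1+i$. As $1+i$ divides $2$, it is invertible. So $\alpha=1$, and $V$ has its intended value.

The coordinate ring is therefore $\D[e^{2\pi i/2^k}][z_1^{\pm1},\dots,z_r^{\pm1}]$, and (a) follows from Theorem~\ref{th:criterion}(b).

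For (b), first let $k=2$. As $\D[i]$ is a principal ideal domain, Gauss's lemma shows that $\ker\ev$ is principal, and Theorem~\ref{th:criterion}(c) supplies a single equation $Z_a$. For general $k$, take the finitely many relators that this theorem supplies, and form their direct sum, padded to a power of two. Its matrix is the identity exactly when each of theirs is, so it has the same effect on the coordinate ring.
\end{proof}

For $r=0$, this gives completeness up to auxiliary qubits in the spirit of~\cite{free}, without their translation between precision levels. For $r>0$, it shows that symbolic angles need no parametrised Euler rule.

\subsection{The square-root axioms without ancillas}

It is tempting to expect that cancellation is only a convenience here. It is not.

\begin{theorem}\label{th:incomplete}
For every $k\ge4$ there is a morphism $f$ of $\Pi_k$ with $\sem f=1$ such that $f\oplus1_r\ne1$ for all $r$. So~\eqref{eq:sqrt} and the control equations are incomplete in every sufficiently large width.
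\end{theorem}

In particular, the interpretation of $\Pi_k$ in unitaries, which is called an inclusion in~\cite[Theorem~3]{free}, is not faithful for $k\ge4$.

We lift $\Pi_k$ to a central extension by a $5$-primary group, and find a circuit whose matrix has order $5$ but whose lift does not. The construction is modelled on Tate's relation between $K_2$ and class groups~\cite{tate}. Put $R=\D[\zeta]$, where $\zeta$ now denotes the complex number. Let $\xi=e^{2\pi i/5}$, $L=\Q(\zeta,\xi)$ and $\OO=\Z[\frac1{10},\zeta,\xi]$. For $1\le j\le4$, let $\sigma_j$ be the automorphism of $L$ that fixes $\zeta$ and sends $\xi$ to $\xi^j$.

\begin{lemma}\label{lem:class}
There is a nonzero ideal $\mathfrak a$ of $\OO$ such that the class of $\prod_{j=1}^4\sigma_j(\mathfrak a/\bar{\mathfrak a})^j$ is not a fifth power in the class group of $\OO$.
\end{lemma}
\begin{proof}
Let $\iota\in\Z_5$ satisfy $\iota^2=-1$ and $\iota\equiv2\pmod5$. Let $\omega$ be the Teichm\"uller character modulo $5$, so $\omega(2)=\iota$. Let $\psi$ be the even character modulo $16$ with $\psi(3)=\iota$. Then $\eta=\omega\psi$ is odd of conductor $80$, and is a character of $\mathrm{Gal}(L/\Q)$ because $k\ge4$. Below $40$, it takes the value $1$ at $1,3,9,13,27,31,37,39$, the value $\iota$ at $17,23$, and the value $-\iota$ at $7,11,19,21,29,33$. So its Bernoulli number is
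\[
B_{1,\eta}=\frac1{80}\sum_{0<a<40}(2a-80)\eta(a)=2\iota-4\equiv0\pmod5.
\]
We use the following theorem of Mazur and Wiles~\cite{mw}. Consider an imaginary abelian field of degree prime to an odd prime $p$, and an odd $\Z_p$-valued character $\chi$ other than the Teichm\"uller character. Then the $\chi$-component of the $p$-part of the class group has order $|\Z_p/B_{1,\chi^{-1}}\Z_p|$. Hence for $L$, $p=5$ and $\chi=\eta^{-1}$, this component is nonzero.

Primes above $2$ and $5$ are fixed by their inertia groups, on which $\chi$ is nontrivial. So inverting $10$ does not change the $\chi$-component. Choose $\mathfrak a$ whose class is a nonzero $\chi$-eigenvector in the class group of $\OO$ modulo fifth powers. Conjugation acts on it by $-1$, and $\sigma_j$ by $j^{-1}$. In additive notation, the product in the statement has class $2\cdot4\,[\mathfrak a]\ne0$.
\end{proof}

For a prime $\mathfrak p$ of $\OO$, write $\OO_{\mathfrak p}$ for the localisation and $v_{\mathfrak p}$ for the valuation. The valuation of a vector is the least valuation of its entries.

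\begin{lemma}\label{lem:order5}
There is a unitary $g$ over $R$ with simple eigenvalues $\xi,\xi^2,\xi^3,\xi^4$ and all other eigenvalues $1$. It has $\xi^j$-eigenvectors $x^{(j)}$ over $L$ with $v_{\mathfrak p}(x^{(j)})=v_{\mathfrak p}(\sigma_j(\mathfrak a/\bar{\mathfrak a}))$ for all primes $\mathfrak p$ of $\OO$.
\end{lemma}
\begin{proof}
Let $B=R[z]/(z^5-1)$, with the involution that conjugates $R$ and inverts $z$. Then $B[\frac15]=R[\frac15]\times\OO$. The preimage $\mathfrak c\subseteq B$ of $\mathfrak a$ under $z\mapsto\xi$ contains an integer $m$ prime to $10$, so it is an invertible ideal. The fractional ideal $\mathfrak b=\mathfrak c\,\bar{\mathfrak c}^{-1}$ contains $m$ and satisfies $\mathfrak b\bar{\mathfrak b}=B$.

Let $\Sigma$ be the set of sums of norms $x\bar x$ with $x\in\mathfrak b$. We claim that $1\in\Sigma$. From $1\in\mathfrak b\bar{\mathfrak b}$, polarisation gives $1=t-t'$ with $t,t'\in\Sigma$. Write the self-adjoint element $t'$ as $\sum_ic_i(u_i+\bar u_i)$, with positive $c_i\in\D$ and $u_i$ of the form $\zeta^az^b$. For large integers $q$,
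\[
q-t'=\Bigl(q-2\sum_ic_i\Bigr)+\sum_ic_i(1-u_i)(1-\bar u_i)
\]
is a sum of norms from $B$, by the four-square theorem. Choose $q$ large with $1+m^2q=4^l$. Then $4^l=t+(m^2-1)t'+m^2(q-t')\in\Sigma$, which proves the claim.

So there is a column $x\in\mathfrak b^n$ with $x^\dagger x=1$. Its entries generate $\mathfrak b$, since $y=\sum_i(y\bar x_i)x_i$ for $y\in\mathfrak b$. The matrix $xx^\dagger$ is a projection over $B$, so $g=1+(z-1)xx^\dagger$ is unitary over $B$. In the basis $1,z,\dots,z^4$ it is a unitary of dimension $5n$ over $R$.

The maps $z\mapsto\xi^j$, for $0\le j\le4$, identify $B^n\otimes_R\OO$ with five copies of $\OO^n$. On copy $0$, the matrix $g$ is the identity. On copy $j\ge1$, it multiplies the image $x^{(j)}$ of $x$ by $\xi^j$ and fixes a complement. The entries of $x^{(j)}$ generate $\sigma_j(\mathfrak a/\bar{\mathfrak a})$.
\end{proof}

We need these facts about the Steinberg central extension $K_2(L)\to\mathrm{St}(L)\to\mathrm{SL}(L)$.
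\begin{enumerate}[label=(K\arabic*)]
\item The group $K_2(L)$ is torsion~\cite{garland}. Each element of order dividing $5$ is a symbol $\{b,\xi\}$ with $b\in L^\times$~\cite{tate}.
\item Lifts of $\diag(a_i)$ and $\diag(b_i)$ in $\mathrm{SL}(L)$ have commutator $\prod_i\{a_i,b_i\}$, and symbols are bimultiplicative~\cite{milnor}.
\item The group $\mathrm{St}(\OO_{\mathfrak p})$ maps onto $\mathrm{SL}(\OO_{\mathfrak p})$. The tame symbol at $\mathfrak p$ vanishes on the image of $K_2(\OO_{\mathfrak p})$, and vanishes on $\{b,\xi\}$ exactly when $5$ divides $v_{\mathfrak p}(b)$~\cite{milnor,weibel}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:incomplete}]
Let $M$ be the $5$-primary part of $K_2(L)$. Push the Steinberg extension out along the projection $K_2(L)\to M$, and pull it back along $u\mapsto\det(u)^{-1}\oplus u$. This gives a central extension $\mathcal E$ of the stable group $\GL(L)$ by $M$. The image of $\mathrm{St}(\OO_{\mathfrak p})$ gives a subgroup $\mathcal E_{\mathfrak p}$ that maps onto $\GL(\OO_{\mathfrak p})$. By (K3), the tame symbol at $\mathfrak p$ vanishes on $\mathcal E_{\mathfrak p}\cap M$.

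\emph{The axioms lift.} Squaring is bijective on every subgroup of $M$. So a matrix of $2$-power order has a unique lift of $2$-power order, which we call canonical, and this lies in $\mathcal E_{\mathfrak p}$ if the matrix lies in $\GL(\OO_{\mathfrak p})$. By uniqueness, canonical lifts are compatible with conjugation. Canonical lifts of commuting matrices therefore commute, and their product is canonical.

Present each group of $\Pi_k$ as in Lemma~\ref{lem:presentation}, with the Coxeter presentation of $S_N$. All generators have $2$-power order. Each relation can be written as $yay^{-1}=b$, where each of $a$ and $b$ is a product of conjugates of generators whose matrices commute pairwise. For instance, the third axiom reads $(SV)S(SV)^{-1}=V$, and the Coxeter braid relations have the same shape. So sending generators to canonical lifts defines homomorphisms $\lambda\colon(\Pi_k)_N\to\mathcal E$. They are compatible with padding, and take values in every $\mathcal E_{\mathfrak p}$.

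\emph{The equation $g^5=1$ does not lift.} Take $g$ from Lemma~\ref{lem:order5}, and pad it to a dimension $N=2^n\ge8$. It has determinant $1$. Every unitary over $R$ of determinant $1$ on at least two qubits is a product of Clifford gates and gates $\diag(1,\zeta)$~\cite[Theorem~1.1]{deaconu}. So $g=\sem{f_0}$ for some $f_0$ in $\Pi_k$. It suffices to show $\lambda(f_0)^5\ne1$, for then $f=f_0^5$ is as required. Suppose that $\lambda(f_0)^5=1$.

The matrix $d=\diag(\xi,\xi^2,\xi^3,\xi^4,1,\dots,1)$ is conjugate over $\OO$ to a $5$-cycle. Conjugating the image of that cycle under $\lambda$ gives a lift $\tilde d$ of order $5$ that lies in every $\mathcal E_{\mathfrak p}$. Choose $h\in\GL_N(L)$ with first columns $x^{(1)},\dots,x^{(4)}$ and $hdh^{-1}=g$. The lifts $\lambda(f_0)$ and $h\tilde dh^{-1}$ of $g$ both have order $5$. By (K1), there is $b\in L^\times$ with
\[
\lambda(f_0)=\{b,\xi\}\,h\tilde dh^{-1}.
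\]

Fix $\mathfrak p$. Since $5$ is invertible in $\OO_{\mathfrak p}$, the module $\OO_{\mathfrak p}^N$ has a basis of eigenvectors of $g$. So $g=h_{\mathfrak p}dh_{\mathfrak p}^{-1}$ for some $h_{\mathfrak p}\in\GL_N(\OO_{\mathfrak p})$. The matrix $y=h_{\mathfrak p}^{-1}h$ commutes with $d$, so $y=\diag(a_1,\dots,a_4)\oplus y'$. The columns of $h_{\mathfrak p}$ have valuation zero, so $v_{\mathfrak p}(a_j)=v_{\mathfrak p}(x^{(j)})$.

Taking the commutator with $\tilde d$ is a homomorphism from the centraliser of $d$ to $M$, so it vanishes on the perfect group $\mathrm{SL}_{N-4}(L)$. By (K2) it therefore sends $y$ to $\prod_j\{a_j,\xi^j\}$. Thus
\[
\lambda(f_0)=\Bigl\{b\prod_ja_j^{\,j},\ \xi\Bigr\}\,h_{\mathfrak p}\tilde dh_{\mathfrak p}^{-1}.
\]
It follows that this symbol lies in $\mathcal E_{\mathfrak p}$. By (K3) and Lemma~\ref{lem:order5},
\[
v_{\mathfrak p}(b)+\sum_jj\,v_{\mathfrak p}\bigl(\sigma_j(\mathfrak a/\bar{\mathfrak a})\bigr)\equiv0\pmod5.
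\]
This holds for every prime of $\OO$, with the same $b$. So $(b)\prod_j\sigma_j(\mathfrak a/\bar{\mathfrak a})^j$ is the fifth power of a fractional ideal, contradicting Lemma~\ref{lem:class}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Above Toffoli and Hadamard, and with ancillas, the equations that depend on the gates are governed by the polynomial relations between their entries. Several questions are left open by our methods.
\begin{itemize}
\item Can the hypothesis of Theorem~\ref{th:main} be dropped? It excludes the controlled-$V$ theory considered in~\cite{hkl}, whose gates all fix the uniform superposition.
\item What is the kernel of the interpretation of $\Pi_k$? Theorem~\ref{th:incomplete} suggests that its odd part is measured by $K_2$. Our obstruction says nothing about $k=3$.
\item Does Theorem~\ref{th:algebraic} hold in small widths without extra gates, or for gates with transcendental entries?
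\item The equations of Theorem~\ref{th:main} are far from minimal. How few suffice for gate sets of practical interest, and how long are the derivations?
\item Is there a version of Theorem~\ref{th:linear} for qudits, with $\Z[\frac1p]$ in place of $\Z[\frac12]$?
\end{itemize}

\end{document}
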